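\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lo}{\Lambda^{\mathrm{o}}}
\newcommand{\Le}{\Lambda^{\mathrm{e}}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ad}{ad}

\title{The spin Hurwitz/Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

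\begin{document}

\begin{abstract}
The equivariant quantum product of the Hilbert scheme of points of $\C^2$ reduces to Hurwitz theory at $q=-1$ and has a pole at $q=1$. We determine its structure at this pole. It splits into blocks, each of which degenerates to the tensor product of the class algebra of a symmetric group with a Frobenius algebra spanned by odd partitions. For the torus weights $(2,-1)$, the second factor is spin Hurwitz theory. Consequently, the spin Hurwitz numbers of all spin curves, the stationary spin Gromov--Witten invariants of $\PP^1$, and the dimension zero invariants of minimal surfaces of general type with a smooth canonical curve are limits of summands of Donaldson--Thomas series of local curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hurwitz theory and its spin analogue}

The Hurwitz numbers of a curve $X$ appear in two geometric theories. They compute the stationary Gromov--Witten (GW) invariants of $X$ \cite{OP06}. They are also a specialisation of three equivalent theories: the GW theory of $X\times\C^2$, its Donaldson--Thomas (DT) theory, and the topological field theory defined by the quantum cohomology of $\Hilb_d(\C^2)$ \cite{BP08,OP10a,OP10b}. The specialisation takes place at the value $q=-1$ of the quantum parameter, in accordance with the crepant resolution conjecture \cite{BG09}.

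A \emph{spin curve} is a curve $X$ with a theta characteristic $\vartheta$. A cover $f\colon C\to X$ with odd ramification indices inherits the theta characteristic $f^*\vartheta(\frac12R_f)$, where $R_f$ is the ramification divisor. The \emph{spin Hurwitz numbers} of \cite{EOP08} are
\[
H^\bullet_d(X,\vartheta;\mu^1,\dots,\mu^n)=\sum_{f}\frac{(-1)^{h^0(f^*\vartheta(\frac12R_f))}}{|\mathrm{Aut}(f)|}.
\]
The sum is over possibly disconnected covers of degree $d$ with odd profiles $\mu^i$ over $n$ fixed points and no other branching. These numbers matter for surfaces, because the GW theory of a surface with a smooth canonical curve depends only on the induced spin curve \cite{LP07,KL13}. Lee \cite{Lee20} conjectured a spin version of the GW/Hurwitz correspondence, and Giacchetto--Kramer--Lewa\'nski--Sauvaget \cite{GKLS} proved it for $\PP^1$.

This paper supplies the spin version of the second appearance. No new moduli space is needed: spin Hurwitz theory lies in the quantum cohomology of the same Hilbert scheme, at the opposite point $q=1$, where the quantum product is singular.

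\subsection{The quantum product at $q=1$}

Let $t_1,t_2\ne0$ be the torus weights of $\C^2$. Choose $\sigma$ with $\sigma^2=-t_1t_2$, and put
\[
b=\frac{t_1+t_2}{\sigma},\qquad \gamma=b^2=-\frac{(t_1+t_2)^2}{t_1t_2},\qquad q=e^{-\ep}.
\]
Let $\Lambda=\C[p_1,p_2,\dots]$ and $\Lo=\C[p_1,p_3,\dots]$, graded by $\deg p_k=k$, with the bilinear pairing $\la p_\mu,p_\nu\ra=\mathfrak z_\mu\delta_{\mu\nu}$. We identify $C_\mu=p_\mu/\mathfrak z_\mu\in\Lambda_d$ with $\sigma^{\ell(\mu)-d}$ times the Nakajima class $|\mu\ra$ of \cite{OP10a}. Our pairing is then $(t_1t_2)^d$ times the equivariant Poincar\'e pairing, and the unit is $1_d=C_{(1^d)}$.

The quantum product $*$ is rational in $q$. Expanding it at $\ep=0$ gives a Frobenius algebra $QH_d$ on the space $\Lambda_d(\!(\ep)\!)$. We write $\mathcal Z_k$ for $\Lambda_k$ with the product of the centre of $\C[S_k]$, the $C_\mu$ being the class sums.

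\begin{introthm}\label{thm:A}
There are commutative Frobenius algebras $\mathcal S_d(\gamma)=(\Lo_d,\circ,1_d,\la\,,\ra)$, with structure constants polynomial in $\gamma$, which have the following property. For $\gamma\neq0$ there is a linear isomorphism
\[
\Psi\colon\bigoplus_{0\le k\le d/2}\bigl(\Lo_{d-2k}\otimes\Lambda_k\bigr)(\!(\ep)\!)\longrightarrow QH_d
\]
such that:
\begin{enumerate}
\item The images $I_k$ of the summands are mutually orthogonal ideals. On $I_k$, all eigenvalues of the tautological divisor are $-2k(t_1+t_2)/\ep+O(1)$.
\item On the $k$-th summand, the pairing of $QH_d$ pulls back to $(\ep^2/8\gamma)^k$ times the standard one.
\item On the $k$-th summand, the quantum product pulls back to a product which is regular at $\ep=0$. Its value there is the product of $\mathcal S_{d-2k}(\gamma)\otimes\mathcal Z_k$.
\item The projection of $C_\mu$ to $I_0$ is $\Psi(C_\mu+O(\ep))$ if $\mu$ is odd, and $\Psi(O(\ep))$ otherwise.
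\end{enumerate}
\end{introthm}

By (1), the ideal $I_0$ is the part of quantum cohomology on which the divisor stays bounded. Its limit $\mathcal S_d(\gamma)$ is a topological field theory whose gluing formula involves odd contact orders only. Spin Hurwitz numbers obey a gluing formula of the same shape \cite{LP13,Gun16}, and they are in fact a member of this family.

\begin{introthm}[Spin Hurwitz/Hilbert correspondence]\label{thm:B}
Let $t_1=-2t_2$, so that $\gamma=\frac12$. For all odd partitions $\mu,\nu,\rho$ of $d$,
\[
\la C_\mu\circ C_\nu,C_\rho\ra=H_d^\bullet(\PP^1,\mathcal O(-1);\mu,\nu,\rho).
\]
The algebra $QH_d$ has a basis of orthogonal idempotents $e_{\lambda,\nu}$, indexed by a strict partition $\lambda$ and a partition $\nu$ with $|\lambda|+2|\nu|=d$. As $q\to1$, the line spanned by $e_{\lambda,\nu}\in I_{|\nu|}$ tends to the line spanned by
\[
Q_\lambda\Bigl(\frac{p_1}{\sqrt2},\frac{p_3}{\sqrt2},\dots\Bigr)\;s_\nu\Bigl(\frac{p_2}{\sqrt2},\frac{p_4}{\sqrt2},\dots\Bigr).
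\]
Here the Schur $Q$-function and the Schur function are written as polynomials in power sums.
\end{introthm}

Up to rescaling the variables, these products form the compound basis of Aokage--Mizukawa--Yamada \cite{AMY08}. In low degree,
\begin{equation}\label{eq:low}
C_{(3)}\circ C_{(3)}=2\cdot1_3+(1-4\gamma)\,C_{(3)},\qquad
C_{(3,1)}\circ C_{(3,1)}=8\cdot1_4+4(1-\gamma)\,C_{(3,1)}.
\end{equation}
Hence no other value of $\gamma$ gives spin Hurwitz numbers. For $\gamma=\frac12$, the coefficient $1-4\gamma=-1$ is the sign of the cyclic triple cover of genus one, whose theta characteristic is trivial. The ratio $t_1/t_2=-2$ is also the ratio in the double Hodge class $\Lambda(2)\Lambda(-1)$ of \cite{GKLS}.

\subsection{Spin GW invariants from DT theory}

Let $X$ have genus $h$, and let $\mathsf Z'_{\mathrm{DT}}$ be the reduced degree $d$ DT series of $X\times\C^2$ relative to $n$ fibres, with conditions $\mu^1,\dots,\mu^n$. We normalise it as
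\[
Z_h(\mu^1,\dots,\mu^n)=\Bigl(\frac{q}{t_1t_2}\Bigr)^{d(h-1)}\sigma^{\sum_i(\ell(\mu^i)-d)}\;\mathsf Z'_{\mathrm{DT}}.
\]
By \cite{OP10b}, this is the genus $h$ amplitude of the Frobenius algebra $QH_d$. For $t_1=-2t_2$ it is therefore the sum of the contributions
\begin{equation}\label{eq:contribution}
Z_h^{\lambda,\nu}(\mu^1,\dots,\mu^n)=\la e_{\lambda,\nu},1_d\ra^{1-h-n}\prod_{i=1}^n\la e_{\lambda,\nu},C_{\mu^i}\ra .
\end{equation}
Let $Z_h^{(k)}$ be the sum of those with $|\nu|=k$, that is, the contribution of $I_k$.

\begin{introthm}\label{thm:C}
Let $t_1=-2t_2$, and let $(X,\vartheta)$ be any spin curve of genus $h$. For odd partitions $\mu^i$ of $d$,
\[
H_d^\bullet(X,\vartheta;\mu^1,\dots,\mu^n)=\lim_{q\to1}\sum_{\lambda\in\SP_d}(-1)^{h^0(\vartheta)\ell(\lambda)}Z_h^{\lambda,\emptyset}(\mu^1,\dots,\mu^n).
\]
The limit vanishes if some $\mu^i$ has an even part. If $\vartheta$ is even, the sum is $Z_h^{(0)}$, and for $n=0$ the blocks satisfy
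\[
Z_h^{(k)}=(2/\ep)^{2k(h-1)}\bigl(H^\bullet_{d-2k}(X,\vartheta)\,H^\bullet_k(X)+O(\ep)\bigr),
\]
where $H_k^\bullet(X)$ is the ordinary Hurwitz number of unramified covers.
\end{introthm}

The known relations between spin Hurwitz numbers and GW invariants now give a spin GW/DT correspondence.

\begin{introcor}\label{cor:D}
Let $t_1=-2t_2$, and consider GW invariants with possibly disconnected domains and no connected components of degree zero.
\begin{enumerate}
\item Let $\overline c_k$ be the spin completed cycles of \cite{GKLS}, regarded as combinations of odd partitions of $d$. The stationary spin GW invariants of $\PP^1$ are
\[
\la\tau_{k_1}\cdots\tau_{k_n}\ra^{\bullet,\PP^1,\mathcal O(-1)}_{d}
=\prod_{i=1}^n\frac{(-1)^{k_i}k_i!}{(2k_i)!}\;\lim_{q\to1}Z_0^{(0)}(\overline c_{2k_1+1},\dots,\overline c_{2k_n+1}).
\]
\item Let $S$ be a minimal surface of general type with a smooth canonical curve. Its GW invariant of virtual dimension zero in the class $dK_S$ is
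\[
\lim_{q\to1}\sum_{\lambda\in\SP_d}(-1)^{\chi(\mathcal O_S)\ell(\lambda)}Z^{\lambda,\emptyset}_{K_S^2+1}.
\]
\end{enumerate}
\end{introcor}

\begin{remark}
We do not prove Lee's conjecture for descendents on spin curves of positive genus. By Theorem~\ref{thm:C}, it is equivalent to the extension of Corollary~\ref{cor:D}(1) to those curves. Nor do we treat the poles of the quantum product at other roots of unity.
\end{remark}

\subsection{Strategy of proof}

Perturbation theory applied to the divisor operator of \cite{OP10a} produces a quartic operator $\ms H$ on $\Lo$. Up to a factor and a polynomial in the degree, it is the quantum KdV Hamiltonian of \cite{BLZ96} with central charge $1-6\gamma$, acting on an antiperiodic boson. At $\gamma=\frac12$ the central charge is $-2$, the free fermion point of \cite{DMS92}. There $\ms H$ becomes the spin cut-and-join operator of \cite{MMN20,GKL21}.

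This does not yet control the product. The structure constants have poles, and the spectrum of the spin cut-and-join operator is degenerate in large degree. We therefore work in all degrees at once. Multiplication by a stable class, in the spirit of Ivanov--Kerov \cite{IK01}, is a differential operator of finite order. A finite order operator that commutes with a cut-and-join operator must be diagonal in spite of the degeneracy. We use this rigidity three times: to bound the poles uniformly in $d$, to remove them, and to identify the limit.

The closest earlier work concerns the quantum intermediate long wave hierarchy. Its degeneration to quantum KdV, with a Heisenberg factor decoupling, was studied by Litvinov \cite{Lit13} and Alfimov--Litvinov \cite{AL15}. Proch\'azka--Watanabe \cite[section~6.1]{PW23} considered the limits at roots of unity through the Bethe equations. They found that some Bethe roots diverge, in patterns labelled by the states of a twisted Heisenberg algebra. The factor $\mathcal Z_k$ in Theorem~\ref{thm:A} is a counterpart of their observation for the whole quantum product. We do not use the Bethe ansatz.

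\subsection{Outline of the paper}

Section~\ref{sec:fock} recalls the Fock space form of both Hurwitz theories and introduces $\ms H$. Section~\ref{sec:finite} proves the rigidity statement and applies it to quantum multiplication. Section~\ref{sec:normal} puts the divisor operator in normal form. The main results are proved in section~\ref{sec:proofs}.

\subsection*{Notation}

A partition is \emph{odd} if all its parts are odd, and \emph{strict} if they are distinct. The set of strict partitions of $d$ is $\SP_d$, and $\mathfrak z_\mu=|\mathrm{Aut}(\mu)|\prod_i\mu_i$. For $k>0$ we put $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$; these operators are adjoint. We write $\alpha_{\pm\mu}=\prod_i\alpha_{\pm\mu_i}$, and colons denote normal ordering. Identities involving $e^{p_1}=\sum_d1_d$ are meant degree by degree.

\section{Fock spaces and Hurwitz numbers}\label{sec:fock}

\subsection{Schur functions}

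We refer to \cite{Mac95} for symmetric functions. The Schur functions $s_\nu$ form an orthonormal basis of $\Lambda$, and $\la e^{p_1},s_\nu\ra\ne0$. An element $g\in\mathcal Z_k$ acts on $s_\nu$ by the scalar $\la g,s_\nu\ra/\la1_k,s_\nu\ra$, and
\begin{equation}\label{eq:burnside}
H_k^\bullet(X)=\sum_{|\nu|=k}\la1_k,s_\nu\ra^{2-2h}.
\end{equation}
The cut-and-join operator
\[
\ms F=\frac12\sum_{k,l>0}\bigl(\alpha_{-k}\alpha_{-l}\alpha_{k+l}+\alpha_{-k-l}\alpha_k\alpha_l\bigr)
\]
acts on $s_\nu$ by the sum of the contents of $\nu$.

Put $\Le=\C[p_2,p_4,\dots]$, so that $\Lambda=\Lo\otimes\Le$. The ring isomorphism $\iota\colon\Lambda\to\Le$ given by $p_k\mapsto p_{2k}/\sqrt2$ is an isometry. The part of $\ms F$ involving only even indices is $\ms F^{\mathrm e}=\sqrt8\,\iota\ms F\iota^{-1}$.

\subsection{Neutral fermions and spin Hurwitz numbers}

On $\Lo$ consider the vertex operator
\[
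\phi(x)=\sum_{n\in\mathbb Z}\phi_nx^n=\exp\Bigl(\sqrt2\sum_{k>0\text{ odd}}\frac{\alpha_{-k}}kx^k\Bigr)\exp\Bigl(-\sqrt2\sum_{k>0\text{ odd}}\frac{\alpha_k}kx^{-k}\Bigr).
\]
Its modes satisfy $\{\phi_m,\phi_n\}=2(-1)^m\delta_{m+n,0}$, and $[\alpha_m,\phi_n]=\sqrt2\,\phi_{n-m}$ for odd $m$. Moreover $\phi_n1=0$ for $n<0$. By \cite{Jin91}, the vectors
\[
v_\lambda=2^{-\ell(\lambda)/2}\phi_{\lambda_1}\cdots\phi_{\lambda_{\ell(\lambda)}}1=2^{-\ell(\lambda)/2}Q_\lambda\Bigl(\frac{p_1}{\sqrt2},\frac{p_3}{\sqrt2},\dots\Bigr),\qquad\lambda\text{ strict},
\]
form an orthonormal basis of $\Lo$. For $\lambda\in\SP_d$ we have
\[
\la1_d,v_\lambda\ra=\frac{2^{(d-\ell(\lambda))/2}}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\neq0 .
\]
For odd $\mu$, the ratio $\la C_\mu,v_\lambda\ra/\la1_d,v_\lambda\ra$ is $2^{(\ell(\mu)-d)/2}$ times the central character of the Sergeev group. In this notation, Gunningham's formula \cite{Gun16} reads
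\begin{equation}\label{eq:gunningham}
H_d^\bullet(X,\vartheta;\mu^1,\dots,\mu^n)=\sum_{\lambda\in\SP_d}(-1)^{h^0(\vartheta)\ell(\lambda)}\la1_d,v_\lambda\ra^{2-2h}\prod_{i=1}^n\frac{\la C_{\mu^i},v_\lambda\ra}{\la1_d,v_\lambda\ra}.
\end{equation}
The spin cut-and-join operator is defined by $\ms Pv_\lambda=(\sum_i\lambda_i^3)v_\lambda$.

\subsection{A quartic operator}

For even $n$ put $\ms L_n=\frac12\sum_{k\text{ odd}}\no{\alpha_k\alpha_{n-k}}$, the sum being over all odd integers. Then $\ms L_0$ is the degree operator of $\Lo$, and $[\ms L_n,\ms L_{-n}]-2n\ms L_0$ is a scalar. Define
\[
\ms N=\sum_{k>0\text{ odd}}k^2\alpha_{-k}\alpha_k,\qquad
\ms H=\sum_{n>0\text{ even}}\ms L_{-n}\ms L_n-\frac\gamma4\,\ms N .
\]

\begin{lemma}\label{lem:H}
For $\gamma=\frac12$ we have $\ms H=\frac14\ms P-\frac12\ms L_0^2+\frac18\ms L_0$.
\end{lemma}

\begin{proof}
Let $\ms J$ be the constant term in $x$ of $\no{(\sum_{k\text{ odd}}\alpha_kx^{-k})^4}$, and let $\ms N'=\sum_{k>0\text{ odd}}k\alpha_{-k}\alpha_k$. Then
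\[
\ms J=8\sum_{n>0}\no{\ms L_{-n}\ms L_n}+4(\ms L_0^2-\ms N').
\]
For $n>0$ we have $\ms L_{-n}\ms L_n=\no{\ms L_{-n}\ms L_n}+\sum_{a>0\text{ odd}}a\,\alpha_{-a-n}\alpha_{a+n}$. The odd positive integers below an odd $k$ add up to $(k-1)^2/4$. Summed over $n$, the correction terms therefore give $\frac14(\ms N-2\ms N'+\ms L_0)$. Hence
\begin{equation}\label{eq:Hlocal}
\ms H=\tfrac18\ms J+\tfrac{1-\gamma}4\ms N-\tfrac12\ms L_0^2+\tfrac14\ms L_0 .
\end{equation}
Next, for $\operatorname{Re}w>0$,
\[
\phi(xe^{w/2})\,\phi(-xe^{-w/2})=\coth\tfrac w2\;\no{\exp\Bigl(\sqrt2\sum_{k\text{ odd}}\frac{2\sinh(kw/2)}k\alpha_kx^{-k}\Bigr)}.
\]
The constant term of the left side is $\sum_n(-1)^ne^{nw}\phi_n\phi_{-n}$. It acts on $v_\lambda$ by $\coth\frac w2+4\sum_i\sinh(\lambda_iw)$. Dividing by $\coth\frac w2$ and comparing coefficients of $w^4$ gives $\ms J+\ms N=2\ms P-\ms L_0$. Substitute this in \eqref{eq:Hlocal}.
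\end{proof}

\section{Operators of finite order}\label{sec:finite}

A homogeneous operator on $\Lambda$ or $\Lo$ has a unique expansion $\sum c_{\mu\nu}\alpha_{-\mu}\alpha_\nu$. It has \emph{order at most $N$} if $c_{\mu\nu}=0$ whenever $\ell(\mu)+\ell(\nu)>N$; the sum may still be infinite. If two operators have orders at most $N$ and $N'$, then their product has order at most $N+N'$ and their commutator has order at most $N+N'-2$. In particular, $(\ad\alpha_m)^{N+1}$ kills every operator of order at most $N$.

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $\ms B$ be a degree preserving operator of finite order.
\begin{enumerate}
\item[(a)] If $\ms B$ acts on $\Lambda$ and commutes with $\ms F$, it is diagonal in the basis $s_\lambda$.
\item[(b)] If $\ms B$ acts on $\Lo$ and commutes with $\ms P$, it is diagonal in the basis $v_\lambda$.
\end{enumerate}
\end{proposition}

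\begin{proof}
We treat both cases together. Write $w_\lambda$ for the basis vector and $c(\lambda)$ for its eigenvalue under $\ms F$ or $\ms P$. Let $\mathcal M(\lambda)$ be the set $\{\lambda_i-i+\frac12\}_{i\ge1}$ in case (a), and the set of parts of $\lambda$ in case (b). Call $|\lambda|-\lambda_1$ the \emph{tail} of $\lambda$.

Let $y=\max\mathcal M(\rho)$, and let $m$ be odd and large compared with the tail of $\rho$. In case (b) assume also that $y>m$. Then the following holds.
\begin{itemize}
\item[$(\dagger)$] If $y-m\in\mathcal M(\rho)$, then $\alpha_mw_\rho=0$. Otherwise $\alpha_mw_\rho$ is a non-zero multiple of the basis vector obtained by replacing $y$ with $y-m$.
\end{itemize}
In case (a) this is the Murnaghan--Nakayama rule, as no other element of $\mathcal M(\rho)$ has a vacant place $m$ steps below it. In case (b) it follows from $[\alpha_m,\phi_n]=\sqrt2\phi_{n-m}$. Indeed, for $i\ge2$ the mode $\phi_{\rho_i-m}$ anticommutes with the modes to its right and kills $1$.

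Let $\ms B$ have order at most $N$, and let $\lambda\ne\lambda'$ have the same size $d$. Choose $x\in\mathcal M(\lambda)\setminus\mathcal M(\lambda')$. For large odd $m$ and $0\le j\le N+1$, let $\lambda[j]$ be obtained from $\lambda$ by replacing $x$ with $x+jm$. All estimates below are for $m\to\infty$.

Fix $j\geq1$ and put $M=jm$. Suppose that $\rho$ has the same size $M+d$ and the same eigenvalue as $\lambda[j]$. In the two cases we have
\[
\tfrac12M^2+O(M)=c(\rho)\le\tfrac12|\rho|\rho_1,
\qquad\text{respectively}\qquad
M^3+O(M^2)=c(\rho)\le|\rho|\rho_1^2 .
\]
Thus $\rho_1\geq M-O(1)$, so the tail of $\rho$ is bounded. It follows that $c(\rho)$ equals $\frac12y^2+O(1)$, respectively $y^3+O(1)$. The same holds for $\lambda[j]$, with $x+M$ in place of $y$. Hence $y=x+M$ once $m$ is large. Applying $(\dagger)$ $j$ times, we see that $\alpha_m^jw_\rho$ is either zero or a multiple of a basis vector whose set $\mathcal M$ contains $x$. Since $\ms Bw_{\lambda[j]}$ is a combination of such $w_\rho$,
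\begin{equation}\label{eq:vanish}
\la w_{\lambda'},\alpha_m^j\ms B\,w_{\lambda[j]}\ra=0\qquad(1\le j\le N+1).
\end{equation}

Now expand the identity $\la w_{\lambda'},(\ad\alpha_m)^{N+1}(\ms B)\,w_{\lambda[N+1]}\ra=0$. By $(\dagger)$, its term containing $\alpha_m^j\ms B\alpha_m^{N+1-j}$ is a non-zero multiple of $\la w_{\lambda'},\alpha_m^j\ms Bw_{\lambda[j]}\ra$. By \eqref{eq:vanish} only $j=0$ survives, so $\la w_{\lambda'},\ms Bw_\lambda\ra=0$.
\end{proof}

From now on $b$ is an indeterminate and operators have coefficients in $\C[b]$, unless we specialise it.

\begin{corollary}\label{cor:unique}
A degree preserving operator of finite order on $\Lo[b]$ which commutes with $\ms H$ and kills $e^{p_1}$ is zero.
\end{corollary}

\begin{proof}
Suppose not. Divide it by the largest power of $b-1/\sqrt2$ dividing all its coefficients, and set $b=1/\sqrt2$. The result is a non-zero operator of finite order which kills $e^{p_1}$. By Lemma~\ref{lem:H} it commutes with $\ms P$, so it is diagonal in the basis $v_\lambda$. This is impossible, since $\la e^{p_1},v_\lambda\ra\neq0$ for all $\lambda$.
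\end{proof}

\subsection{Quantum multiplication by stable classes}

By \cite[theorem~1]{OP10a}, quantum multiplication by the tautological divisor is $\ms M-\frac{t_1+t_2}2\frac{q-1}{q+1}\,d$. In terms of the operators $\hat\alpha_{-k}=\sigma^{k-1}\alpha_{-k}$ and $\hat\alpha_k=\sigma^{1-k}\alpha_k$ used there,
\[
\ms M=(t_1+t_2)\sum_{k>0}\frac k2\frac{(-q)^k+1}{(-q)^k-1}\hat\alpha_{-k}\hat\alpha_k
+\frac12\sum_{k,l>0}\bigl(t_1t_2\,\hat\alpha_{k+l}\hat\alpha_{-k}\hat\alpha_{-l}-\hat\alpha_{-k-l}\hat\alpha_k\hat\alpha_l\bigr).
\]
Hence every operator of quantum multiplication commutes with $\ms T=-\ms M/\sigma=\ms F+b\,\Omega$, where
\[
\Omega=\sum_{k>0\text{ even}}\frac k2\coth\frac{k\ep}2\,\alpha_{-k}\alpha_k+\sum_{k>0\text{ odd}}\frac k2\tanh\frac{k\ep}2\,\alpha_{-k}\alpha_k .
\]
Put $\delta=\ep/b$. For a partition $\mu$, let $\ms A_\mu$ be the operator on $\Lambda$ which in each degree is quantum multiplication by the component of $p_\mu e^{p_1}$.

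\begin{proposition}\label{prop:stable}
We have $\ms A_\mu=\sum_{i\ge-|\mu|}\delta^i\ms A_{\mu,i}$, where each $\ms A_{\mu,i}$ has finite order and coefficients in $\C[b]$.
\end{proposition}

\begin{proof}
We first bound the order. Let $\mathsf Z'_{\kappa\nu\rho}(u)$ be the reduced GW series of $\PP^1\times\C^2$ relative to three fibres \cite{BP08}. The GW/Hilbert correspondence \cite[section~1.3]{OP10a} says, in our normalisation, that
\[
\la C_\kappa*C_\nu,C_\rho\ra=(-iu\sigma)^{\ell(\kappa)+\ell(\nu)+\ell(\rho)-d}\,\mathsf Z'_{\kappa\nu\rho}(u),\qquad e^{iu}=-q .
\]
The prefactor is multiplicative under disjoint union. So, in three sets of variables,
\[
\sum_{\kappa,\nu,\rho}\la C_\kappa*C_\nu,C_\rho\ra\,p_\kappa p'_\nu p''_\rho=e^{\mathcal F},\qquad
\mathcal F=\sum_{\kappa,\nu,\rho}\mathcal F_{\kappa\nu\rho}\,p_\kappa p'_\nu p''_\rho,
\]
where $\mathcal F_{\kappa\nu\rho}$ is given by the same formula with connected domains. These coefficients are rational in $q$ and $b$.

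Put $r=d+2-\ell(\kappa)-\ell(\nu)-\ell(\rho)$. The space of connected relative stable maps of genus $g$ to $\PP^1$ is proper, of virtual dimension $2g-r$. The integrand is $e(\mathbb E^\vee\otimes t_1)\,e(\mathbb E^\vee\otimes t_2)/t_1t_2$, with $\mathbb E$ the Hodge bundle. The integral is thus $1/t_1t_2$ times a symmetric homogeneous polynomial of degree $r$ in $t_1,t_2$. Consequently $\mathcal F_{\kappa\nu\rho}$ vanishes for $r<0$, and is a polynomial of degree at most $r$ in $b$ otherwise.

To pair the first set of variables with $p_\mu e^{p_1}$, we apply $\alpha_\mu$ and set $p_1=1$ and $p_k=0$ for $k>1$. At this point $e^{\mathcal F}$ equals $\exp\sum_kp'_kp''_k/k$, the kernel of the identity. Therefore the normally ordered symbol of $\ms A_\mu$, in which $p'_k$ stands for $\alpha_k$ and $p''_k$ for $\alpha_{-k}$, is the value there of
\[
e^{-\mathcal F}\alpha_\mu e^{\mathcal F}=\sum\;\prod_{\beta}\alpha_\beta\mathcal F .
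\]
The sum is over the set partitions of the parts of $\mu$, and $\beta$ runs over the blocks. The factor $\alpha_\beta\mathcal F$ involves only those $\kappa$ obtained from $\beta$ by adding parts equal to $1$. For these, $r+\ell(\nu)+\ell(\rho)=2+|\beta|-\ell(\beta)$. Hence $\ms A_\mu$ has order at most $2|\mu|$, and $\ms A_\mu=\sum_{j=0}^{|\mu|}b^j\ms A^{(j)}$, where $\ms A^{(j)}$ has coefficients in $\C(q)$.

We now bound the poles. With $\ms A^{(-1)}=0$, the relation $[\ms T,\ms A_\mu]=0$ gives
\[
[\ms F,\ms A^{(j)}]=-[\Omega,\ms A^{(j-1)}].
\]
Also $\ms A^{(j)}e^{p_1}$ is independent of $q$, since $\ms A_\mu e^{p_1}=p_\mu e^{p_1}$. Suppose inductively that $\ms A^{(j-1)}$ has a pole of order at most $j-1$ at $\ep=0$. The pole of $\Omega$ is simple. So for $m>j$, the coefficient of $\ep^{-m}$ in $\ms A^{(j)}$ has finite order, commutes with $\ms F$ and kills $e^{p_1}$. By Proposition~\ref{prop:rigid}(a) it is diagonal, and hence zero. Thus $\ms A^{(j)}$ has a pole of order at most $j$. Substituting $\ep=b\delta$ gives the statement.
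\end{proof}

\section{The normal form at $q=1$}\label{sec:normal}

\subsection{Separating the blocks}

Let $\ms E=\sum_{k>0\text{ even}}\alpha_{-k}\alpha_k$. Its eigenvalue $E(\rho)$ on $p_\rho$ is the sum of the even parts of $\rho$. We have
\[
\delta\ms T=\ms E+\delta\ms F+\sum_{j\ge2}\delta^j\ms T_j,\qquad
\ms T_2=\frac\gamma4\ms N+\frac\gamma{12}\sum_{k>0\text{ even}}k^2\alpha_{-k}\alpha_k,
\]
where each $\ms T_j$ is a combination of the $\alpha_{-k}\alpha_k$ with coefficients in $\C[\gamma]$.

We also grade $\Lambda$ by $\Phi(\rho)=\sum_i\lfloor\rho_i/2\rfloor$, and note that $E(\rho)/2\le\Phi(\rho)\le|\rho|/2$. Let $\mathfrak g_j$ be the space of degree preserving operators of order at most $j+2$ whose monomials change $\Phi$ by at most $j$ in absolute value. Then $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. Moreover $\ms E\in\mathfrak g_0$, $\ms F\in\mathfrak g_1$ and $\ms T_j\in\mathfrak g_j$. The next statement is the usual Schrieffer--Wolff transformation \cite{SW66}, with these bounds recorded.

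\begin{proposition}\label{prop:normal}
There is a series $\ms Y=\sum_{j\ge1}\delta^j\ms Y_j$, with $\ms Y_j\in\mathfrak g_j$ skew-adjoint, such that $\ms W=e^{\ms Y}$ satisfies
\[
\ms W^{-1}(\delta\ms T)\ms W=\ms E+\delta\ms K,\qquad \ms K=\ms K_1+\delta\ms K_2+\cdots,\qquad[\ms E,\ms K]=0 .
\]
We have $\ms K_1=\ms F^{\mathrm e}$ and $\ms K_2=-\ms H+2\ms L_0\ms E+\ms K'$, where $\ms K'$ acts on the factor $\Le$ only.
\end{proposition}

\begin{proof}
The coefficient of $\delta^j$ in $e^{-\ms Y}(\delta\ms T)e^{\ms Y}$ is $[\ms E,\ms Y_j]+\ms Z_j$, where $\ms Z_j\in\mathfrak g_j$ is self-adjoint and depends only on $\ms Y_1,\dots,\ms Y_{j-1}$. Every monomial is an eigenvector of $\ad\ms E$. Let $\ms K_j$ be the part of $\ms Z_j$ with eigenvalue $0$, and set $\ms Y_j=-(\ad\ms E)^{-1}(\ms Z_j-\ms K_j)$. This defines $\ms Y$.

In the rest of the proof $n$ runs over positive even integers. Since $\ms F=\ms F^{\mathrm e}+\sum_n(\alpha_{-n}\ms L_n+\alpha_n\ms L_{-n})$, we find
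\[
\ms K_1=\ms F^{\mathrm e},\qquad \ms Y_1=-\sum_n\frac1n\bigl(\alpha_{-n}\ms L_n-\alpha_n\ms L_{-n}\bigr).
\]
Next, $\ms Z_2=\ms T_2+[\ms F^{\mathrm e},\ms Y_1]+\frac12[\ms F-\ms F^{\mathrm e},\ms Y_1]$. Its part commuting with $\ms E$ is
\[
\ms K_2=\ms T_2-\sum_n\frac1n[\alpha_n\ms L_{-n},\alpha_{-n}\ms L_n]
=\ms T_2-\sum_n\ms L_{-n}\ms L_n+\sum_n\frac1n\alpha_{-n}\alpha_n[\ms L_n,\ms L_{-n}].
\]
This has the stated form, because $[\ms L_n,\ms L_{-n}]-2n\ms L_0$ is a scalar.
\end{proof}

\subsection{The unit and the stable classes}

The projections of the unit to the blocks with $\ms E>0$ tend to zero, so we rescale these blocks. Put
\[
\eta=\delta/\sqrt8,\qquad \ms G=\eta^{-\ms E/2}\,\ms W^{-1},\qquad U=e^{p_1}\,\iota(e^{p_1}).
\]
A \emph{stable class} is a finite combination of the $p_\mu e^{p_1}$ with coefficients in $\C[b,\delta^{\pm1}]$.

\begin{lemma}\label{lem:approx}
We have $\ms Ge^{p_1}=U+O(\delta)$. For every polynomial $f\in\Lambda$ there is a stable class $a$ such that $\ms Ga=fU+O(\delta)$ in all degrees.
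\end{lemma}

\begin{proof}
The coefficient of $\delta^j$ in $\ms W^{-1}$ raises $\Phi$ by at most $j$. Since $E/2\le\Phi$, it follows that
\begin{equation}\label{eq:estimate}
\ms Gp_\rho=O(\delta^{-\Phi(\rho)}).
\end{equation}
In particular $\ms Ge^{p_1}$ is regular at $\delta=0$. Only the terms of $\ms W^{-1}$ which raise $\Phi$ by exactly their exponent of $\delta$ contribute to its value there.

For $\ms X\in\mathfrak g_j$, let $\ms X^+$ be the part which raises $\Phi$ by exactly $j$. This operation respects commutators. Hence $\sum_j\delta^j\ms Y_j^+$ is the series produced by the recursion of Proposition~\ref{prop:normal} for the operator $\ms E+\delta\ms F^+$, where
\[
\ms F^+=\frac12\sum_{k,l>0\text{ odd}}\alpha_{-k-l}\alpha_k\alpha_l .
\]
The monomials of $\ms F^+$ commute with each other. So the recursion stops after one step, with $\ms Y_1^+=-\frac12\sum\alpha_{-k-l}\alpha_k\alpha_l/(k+l)$. The first claim follows from
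\[
\eta^{-\ms E/2}e^{-\delta\ms Y_1^+}e^{p_1}=\eta^{-\ms E/2}e^{p_1+\delta p_2/4}=e^{p_1+p_2/\sqrt2}=U .
\]

For the second claim we may take $f=p_\mu$. The coefficient of $\delta^j$ in $\ms Wp_\mu\ms W^{-1}=e^{\ad\ms Y}(p_\mu)$ has degree $|\mu|$ and order at most $\ell(\mu)+j$. Only its monomials $\alpha_{-\kappa}\alpha_1^n$ act non-trivially on $e^{p_1}$. It therefore sends $e^{p_1}$ to $f_je^{p_1}$, where $f_j$ is a polynomial of degree at most $2|\mu|+j$. We obtain
\[
\eta^{E(\mu)/2}\sum_{j\ge0}\delta^j\,\ms G(f_je^{p_1})=p_\mu\ms Ge^{p_1}=p_\mu U+O(\delta).
\]
By \eqref{eq:estimate}, the $j$-th term on the left is $O(\delta^{j/2-|\mu|})$. Hence $a=\eta^{E(\mu)/2}\sum_{j\le2|\mu|}\delta^jf_je^{p_1}$ has the required property.
\end{proof}

\section{The correspondence}\label{sec:proofs}

\subsection{Cancellation of the poles}

Let $\ms A$ be an operator of quantum multiplication, and let $\ms X$ be the component of $\ms W^{-1}\ms A\ms W$ with $\ad\ms E$-eigenvalue $n\ne0$. Since $\ms A$ commutes with $\ms T$, we have $n\ms X+\delta[\ms K,\ms X]=0$. Looking at the lowest power of $\delta$ in each degree shows that $\ms X=0$. Therefore
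\begin{equation}\label{eq:hat}
\widehat{\ms A}:=\ms G\ms A\ms G^{-1}=\ms W^{-1}\ms A\ms W,\qquad[\widehat{\ms A},\ms E]=[\widehat{\ms A},\ms K]=0 .
\end{equation}

\begin{proposition}\label{prop:limit}
For each $f\in\Lo$ there is a unique degree preserving operator $\ms B_f$ of finite order on $\Lo[b]$ which commutes with $\ms H$ and satisfies $\ms B_fe^{p_1}=fe^{p_1}$. Its coefficients lie in $\C[\gamma]$.

Let $g\in\Lambda$, and let $\ms A$ be multiplication by a stable class $a$ with $\ms Ga=f\iota(g)U+O(\delta)$. Then $\widehat{\ms A}$ is regular at $\delta=0$. Its value there acts on $\Lo\otimes\iota(s_\nu)$ as
\[
\frac{\la ge^{p_1},s_\nu\ra}{\la e^{p_1},s_\nu\ra}\;\ms B_f .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:stable} and \eqref{eq:hat}, we can write $\widehat{\ms A}=\delta^{-m}(\ms B+\delta\ms B'+\cdots)$. Here $m\ge0$ is independent of the degree, and all coefficients have finite order and commute with $\ms E$. The relation $[\widehat{\ms A},\ms K]=0$ gives
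\begin{equation}\label{eq:two}
[\ms B,\ms F^{\mathrm e}]=0,\qquad[\ms B,\ms K_2]+[\ms B',\ms F^{\mathrm e}]=0 .
\end{equation}
Each matrix element of $\ms B$ with respect to $\Lo$ is a degree preserving operator of finite order on $\Le$, and it commutes with $\ms F^{\mathrm e}$. By Proposition~\ref{prop:rigid}(a), $\ms B$ preserves each subspace $\Lo\otimes\iota(s_\nu)$. It acts there by a degree preserving operator $\ms B^\nu$ of finite order.

Take the diagonal $(\nu,\nu)$ block of the second equation in \eqref{eq:two}. The term $[\ms B',\ms F^{\mathrm e}]$ contributes nothing. The block of $\ms K_2$ is $-\ms H$ plus a linear function of $\ms L_0$. Hence $[\ms B^\nu,\ms H]=0$.

We have $\widehat{\ms A}\,\ms Ge^{p_1}=\ms Ga$. If $m>0$, Lemma~\ref{lem:approx} gives $\ms BU=0$. Since $\la e^{p_1},s_\nu\ra\ne0$, this means that $\ms B^\nu e^{p_1}=0$ for all $\nu$. Then $\ms B=0$ by Corollary~\ref{cor:unique}. So we may take $m=0$, and then $\ms BU=f\iota(g)U$, that is,
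\[
\ms B^\nu e^{p_1}=\frac{\la ge^{p_1},s_\nu\ra}{\la e^{p_1},s_\nu\ra}\,fe^{p_1}.
\]
Such a class $a$ exists by Lemma~\ref{lem:approx}, so the case $g=1$, $\nu=\emptyset$ constructs $\ms B_f$. Corollary~\ref{cor:unique} shows that $\ms B_f$ is unique, and that each $\ms B^\nu$ is the stated multiple of it. By uniqueness, $\ms B_f$ is invariant under $b\mapsto-b$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $f,f'\in\Lo_d$ define $f\circ f'=\ms B_ff'$. For $f\in\Lo_{d-2k}$ and $g\in\Lambda_k$ define
\[
\Psi(f\otimes g)=\ms G^{-1}\bigl(f\iota(g)\bigr)=\eta^k\,\ms W\bigl(f\iota(g)\bigr).
\]
Thus $I_k$ is the image under $\ms W$ of the eigenspace $\ms E=2k$. It is an ideal by \eqref{eq:hat}. On it, $\ms T$ is conjugate to $2kb/\ep+\ms K$. The operator $\ms W$ is orthogonal, and $\eta^2=\ep^2/8\gamma$. This proves (1) and (2). The projection to $I_0$ is $\ms W\Pi\ms W^{-1}$, where $\Pi$ is the projection to $\ker\ms E=\Lo$. As $\ms W=1+O(\delta)$, this proves (4).

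For (3), let $f\otimes g$ run through a basis of $\bigoplus_k\Lo_{d-2k}\otimes\Lambda_k$, and choose stable classes $a$ as in Proposition~\ref{prop:limit}. The degree $d$ components of the vectors $\ms Ga$ are $f\iota(g)+O(\delta)$, so they form a basis over $\C[b][[\delta]]$. Multiplication by each of them is regular at $\delta=0$. Hence the pulled back product is regular. At $\delta=0$, the element $f\otimes g$ acts on its own summand by $\ms B_f$ on the first factor. On the second factor it multiplies $s_\nu$ by $\la g,s_\nu\ra/\la1_k,s_\nu\ra$. This is the product of $\mathcal S_{d-2k}(\gamma)\otimes\mathcal Z_k$.

For $k=0$ we see that $\circ$ is the limit of a commutative Frobenius product with constant pairing, so it is one as well. Its unit is $1_d$, because $\ms B_f1_d=f$. All these identities have coefficients in $\C[b]$, so they specialise to any $b\neq0$.
\end{proof}

The operator $\ms H$ commutes with all $\ms B_f$, so it is multiplication by $\ms H1_d$ in $\mathcal S_d(\gamma)$. Direct computation gives
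\begin{align*}
\ms H1_3&=(\tfrac32-\tfrac34\gamma)1_3+\tfrac32C_{(3)},&
\ms HC_{(3)}&=3\cdot1_3+(3-\tfrac{27}4\gamma)C_{(3)},\\
\ms H1_4&=(3-\gamma)1_4+\tfrac32C_{(3,1)},&
\ms HC_{(3,1)}&=12\cdot1_4+(9-7\gamma)C_{(3,1)},
\end{align*}
and \eqref{eq:low} follows.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\gamma=\frac12$ and $f\in\Lo_d$. By Lemma~\ref{lem:H} and Proposition~\ref{prop:rigid}(b), $\ms B_f$ is diagonal in the basis $v_\lambda$. Since $\ms B_f1_d=f$, we get
\begin{equation}\label{eq:eigen}
f\circ v_\lambda=\frac{\la f,v_\lambda\ra}{\la1_d,v_\lambda\ra}\,v_\lambda\qquad(\lambda\in\SP_d).
\end{equation}
Comparison with \eqref{eq:gunningham} for $h=0$ and $n=3$ gives the first statement.

By \eqref{eq:eigen}, the vectors $\la1_{d-2k},v_\lambda\ra\la1_k,s_\nu\ra\,v_\lambda\otimes s_\nu$ form a basis of orthogonal idempotents of $\mathcal S_{d-2k}(\frac12)\otimes\mathcal Z_k$. They lift uniquely to idempotents of the pulled back product over $\C[[\ep]]$. Let $e_{\lambda,\nu}$ be the images of these lifts under $\Psi$. Then $\eta^{-k}e_{\lambda,\nu}$ tends to a non-zero multiple of $v_\lambda\,\iota(s_\nu)$.
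\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $k=|\nu|$. By Theorem~\ref{thm:A}(2) with $\gamma=\frac12$,
\[
\la e_{\lambda,\nu},1_d\ra=\la e_{\lambda,\nu},e_{\lambda,\nu}\ra=(\ep/2)^{2k}\bigl(\la1_{d-2k},v_\lambda\ra^2\la1_k,s_\nu\ra^2+O(\ep)\bigr).
\]
The ratio $\la e_{\lambda,\emptyset},C_\mu\ra/\la e_{\lambda,\emptyset},1_d\ra$ is the eigenvalue of $C_\mu$ on $e_{\lambda,\emptyset}$. By Theorem~\ref{thm:A}(4) and \eqref{eq:eigen}, it tends to $\la C_\mu,v_\lambda\ra/\la1_d,v_\lambda\ra$ if $\mu$ is odd, and to $0$ otherwise. Substitute these expressions in \eqref{eq:contribution}, and compare with \eqref{eq:gunningham} and \eqref{eq:burnside}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The spin GW/Hurwitz correspondence for $\PP^1$ \cite{GKLS}, in its disconnected form, identifies the left side of (1) with
\[
\prod_{i=1}^n\frac{(-1)^{k_i}k_i!}{(2k_i)!}\;H_d^\bullet\bigl(\PP^1,\mathcal O(-1);\overline c_{2k_1+1},\dots,\overline c_{2k_n+1}\bigr).
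\]
In (2), the canonical curve $X$ has genus $K_S^2+1$, and its normal bundle $\vartheta$ is a theta characteristic of parity $\chi(\mathcal O_S)$ \cite[lemma~7.3]{LP07}. The dimension zero invariant is the unramified spin Hurwitz number $H_d^\bullet(X,\vartheta)$; see the introduction of \cite{LP13}. Both statements now follow from Theorem~\ref{thm:C}.
\end{proof}

\end{document}
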